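# Power-law entanglement growth at the three-dimensional Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider free fermions on a disordered cubic lattice of size $L$ after a quench from a charge density wave. Exact diagonalizations have suggested that at the metal-insulator transition the entanglement entropy grows as $\ln t$ and the number entropy as $\ln\ln t$. We prove, for every disorder strength, that the time-averaged entropy is bounded from below by a static measure of the size of the eigenstates, and that it can gain at most a factor $L^{o(1)}$ after the time $L^4$. Assuming one-parameter scaling of the eigenstates, but nothing about the dynamics, we then exclude logarithmic growth at the transition. The entropy grows at least as $L^2t^\beta$ with $\beta=(2\nu-1)/(6\nu)\approx0.227$ and saturates at order $L^{3-1/(2\nu)}$. With the usual dynamical scaling the exponent $\beta$ is exact, and the number entropy grows as $\frac{\beta}{2}\ln t$.

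## I. Introduction

The growth of entanglement after a quantum quench is a sensitive probe of how a many-body system spreads its excitations. In clean systems the von Neumann entropy $S$ typically grows linearly in time [1]. In an Anderson insulator it obeys an area law at all times [2], and in many-body localized (MBL) chains it grows logarithmically [3].

If the particle number is conserved, $S$ contains the number entropy $S_N$, the Shannon entropy of the number of particles in the subsystem. This part can be measured in cold gases [4], and for free fermions it is tied to the full entropy [5]. A growth $S_N\sim\ln\ln t$ has been reported in the MBL regime [6].

Zhao, Feng, Hu, Guo and Sirker [7] studied both entropies in the three-dimensional Anderson model for $L\le22$. At the critical disorder $D_c$ they found $S\sim\ln t$ and $S_N\sim\ln\ln t$, and they drew an analogy with MBL. For $D>D_c$ they proposed a saturation value $S/L^2\sim(D-D_c)^{-\nu}$, where $\nu$ is the localization length exponent.

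Related work points towards power laws. Numerical studies of quasiperiodic and low-dimensional random models find that entanglement follows particle transport [8–10]. A wave packet at a mobility edge spreads as $t^{1/3}$ [11], within an energy window that shrinks with time [12]. Rigorous lower bounds on spreading are known for continuous spectral measures [13] and, for high moments of the position, outside the region of strong localization [14]. These results do not determine the critical entanglement. A high moment can be carried by a negligible part of a wave packet, and at $D_c$ almost every energy is expected to be localized.

Here we derive a lower bound on the entropy from the shape of the eigenstates alone. It rests on Thouless's observation that a region of size $r$ has a level spacing $\sim r^{-3}$ [15], which we make rigorous with Minami's estimate [16]. Theorem 1 holds for all disorder strengths without assumptions. Theorem 2 and its corollaries assume the scaling theory of localization [17], in the precise forms (A1)–(A3) below. For a parabolic maximum of the phase boundary and $\nu=1.571$ [18], they give:

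| Quantity | Ref. [7] | This work | Input |
|---|---|---|---|
| $S/L^2$ at $D_c$ | $\ln t$ | at least $t^{0.227}$ | static scaling |
| $S_N$ at $D_c$ | $\ln\ln t$ | at least $0.114\ln t$ | static scaling |
| matching upper bounds | | same exponents | dynamical scaling |
| $S_{\rm sat}/L^2$ at $D_c$ | $L$ (from the collapse) | $L^{0.682}$ | static scaling |
| $S_{\rm sat}/L^2$, $D>D_c$ | $(D-D_c)^{-\nu}$ | $(D-D_c)^{-(\nu-1/2)}$ | static scaling |

Section II introduces the model and derives the basic inequalities. Section III applies them to arbitrary disorder, to the critical point and to the insulating side. Section IV discusses the consequences and the limitations.

## II. Model and Methods

We use the setting of Ref. [7]. On $\Lambda=\{1,\dots,L\}^3$, with $L$ even and open boundaries, the single-particle Hamiltonian is
$$H=K+V .$$
Here $K_{xy}=-1$ for nearest neighbors, and the potentials $V_x$ are independent and uniform in $[-D/2,D/2]$ with $D>0$. The subsystem $A$ is the inner cube of side $L/2$. Its projector is $P$, and $|\partial A|\le\frac32L^2$ bonds leave it. Initially the odd sublattice is filled. The projector on the filled sites is $N=(1-\Gamma)/2$, with $\Gamma_{xx}=(-1)^{x_1+x_2+x_3}$.

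We write $\|\cdot\|$ for the Hilbert–Schmidt or vector norm and $\|\cdot\|_{\rm op}$ for the operator norm. The disorder average is $\mathbb E$, and
$$\langle X\rangle_T=\frac1T\int_0^T\mathbb E\,X(t)\,dt .$$
Constants $c,C>0$ may change from line to line and depend on $D$, but not on lengths or times.

### A. Entropies

Let $Q=e^{iHt}Pe^{-iHt}$. The nonzero eigenvalues $\zeta_i$ of the correlation matrix of $A$ are those of $NQN$. With $h(\zeta)=-\zeta\ln\zeta-(1-\zeta)\ln(1-\zeta)$, the von Neumann and second Rényi entropies are [19]
$$S=\sum_ih(\zeta_i),\qquad S^{(2)}=-\sum_i\ln[1-2\zeta_i(1-\zeta_i)] .$$
The variance of the particle number in $A$ is
$$\sigma^2=\sum_i\zeta_i(1-\zeta_i)=\|NQ(1-N)\|^2=\tfrac18\|[\Gamma,Q]\|^2 .\tag{1}$$
The following relations are standard [5,20]:
$$2\sigma^2\le S^{(2)}\le S,\qquad S^{(2)}\le4\ln2\,\sigma^2,\qquad \tfrac{16}{\pi}\sigma^2\le e^{2S_N}\le2\pi e\left(\sigma^2+\tfrac1{12}\right).\tag{2}$$
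The upper bound on $S_N$ is the Gaussian maximum-entropy bound for an integer variable. For the lower bound, the characteristic function of the number distribution $p(n)$ obeys $|\chi(\theta)|^2\le e^{-4\sigma^2\theta^2/\pi^2}$ for $|\theta|\le\pi$. Parseval's identity then gives $e^{-S_N}\le\sum_np(n)^2\le\sqrt\pi/(4\sigma)$.

Let $\psi_a$ be real orthonormal eigenstates with energies $E_a$. Define
$$P_{ab}=\langle\psi_a,P\psi_b\rangle,\qquad p_a=P_{aa},\qquad u_a=p_a(1-p_a)=\sum_{b\ne a}P_{ab}^2 .$$
Thus $u_a$ measures how evenly an eigenstate is shared between $A$ and its complement, and $h(p_a)\ge u_a$ is its single-particle entanglement entropy [21].

Set $Y=Q-P$ and $g(u)=u\ln(e/u)$. On $[0,1]$ the function $g$ is increasing and concave, and $g\ge h$. For every sample and every time,
$$S\le\operatorname{tr}g(Y^2)\le\sum_ag(4u_a)\le10\sum_ah(p_a).\tag{3}$$

To prove the first inequality, replace $Q$ by $PQP+(1-P)Q(1-P)$. Since $[N,P]=0$, concavity shows that this can only increase $\operatorname{tr}h(NQN)$. The two blocks are the restrictions of $1-Y^2$ and $Y^2$. Using $h(1-u)=h(u)$ we get $S\le\operatorname{tr}h(NY^2N)\le\operatorname{tr}g(Y^2)$, the last step by eigenvalue interlacing.

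The second inequality follows from concavity in the basis $\psi_a$ and from
$$\|Y\psi_a\|^2=\sum_bP_{ab}^2\,|e^{i(E_b-E_a)t}-1|^2\le4u_a .$$
The third follows from $g(4u_a)\le4g(\min\{p_a,1-p_a\})\le4(1+1/\ln2)\,h(p_a)$.

For lower bounds we use the real antisymmetric matrix
$$Z=-i(Q-\bar Q)=2\sum_{a,b}P_{ab}\sin[(E_a-E_b)t]\,\psi_a\psi_b^{\mathsf T},$$
where the bar is entrywise complex conjugation. Since $Q$ and $\bar Q$ are projectors, $\|Z\|_{\rm op}\le1$.

The charge density wave enters through the identities $V=\frac12(H+\Gamma H\Gamma)$ and $K=\frac12(H-\Gamma H\Gamma)$. They show that $\|[V,Q]\|$ and $\|[K,Q]\|$ are both at most $\|[H,Q]\|+\|H\|_{\rm op}\|[\Gamma,Q]\|$. Now $\|[H,Q]\|^2=\|[H,P]\|^2=2|\partial A|$, and $V$ and $K$ are real. Hence Eq. (1) gives
$$\|[V,Z]\|+\|[K,Z]\|\le C(\sigma+L).\tag{4}$$

### B. Dephasing of eigenstates

We call $\psi_a$ *$r$-confined* if its weight outside some cube of side $r$ is at most $u_a/16$. For an energy interval $I$ we define the static quantity
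$$F(r,I)=\mathbb E\sum_{\substack{E_a\in I\\ \psi_a\ r\text{-confined}}}u_a,\qquad F(r)=F(r,\mathbb R).\tag{5}$$
It counts eigenstates of size at most $r$ that straddle the surface of $A$. In particular, $F(L)=\mathbb E\sum_au_a$.

Consider the cubes of side $2r$ on a grid of spacing $r$, intersected with $\Lambda$. For $r\le L$, at most $CL^2/r^2$ of them meet both $A$ and its complement. Their union $\Lambda_r$ has at most $CrL^2$ sites. We write $1_I(H)$ for the spectral projector on $I$, and $1_B$ for the projector on a set of sites $B$.

**Lemma.** *Let $r\le L$ and $|I|\ge1/T$. Let $B\subset\Lambda$ be any time-independent set of sites, which may depend on the disorder, and let $G=\Lambda\setminus B$. Then*
$$\tfrac58F(r,I)\le2\langle\|1_GZ\|^2\rangle_T+2\,\mathbb E\sum_{x\in B\cap\Lambda_r}1_I(H)_{xx}+\frac{CL^2r^4|I|}{T}.\tag{6}$$

*Proof.* Select the $r$-confined states with $E_a\in I$ and $u_a>0$, and let $\Pi$ project on them. Assign to each a grid cube $\Omega$ that contains its confining cube. The cube $\Omega$ meets both $A$ and its complement, because otherwise $\min\{p_a,1-p_a\}\le u_a/16$. If $E_a\in[j/T,(j+1)/T)$ with $j$ an integer, also assign the interval $J=[(j-1)/T,(j+2)/T]$. At most $3|I|T$ such intervals occur.

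The time average of $4\sin^2\omega t$ is at least one when $|\omega|\ge1/T$. Therefore
$$\frac1T\int_0^T\|Z\psi_a\|^2dt\ge u_a-\sum\nolimits'_bP_{ab}^2,\tag{7}$$
where the prime restricts the sum to $b\ne a$ with $E_b\in J$.

To bound the primed sum, let
$$\Omega_{ab}=\langle\psi_a,1_\Omega\psi_b\rangle,\qquad w_b=\Omega_{bb},\qquad d_{ab}=w_aw_b-\Omega_{ab}^2\ge0,\qquad d_a=\sum\nolimits'_bd_{ab}.$$
Since $\sum_{b\ne a}\Omega_{ab}^2=w_a(1-w_a)$, we have $\sum'_bw_b\le d_a/w_a+1-w_a$. Split $P\psi_a$ into its parts inside and outside $\Omega$. Applying the Cauchy–Schwarz inequality to the first part and Bessel's inequality to the second gives
$$\sum\nolimits'_bP_{ab}^2\le2\sum\nolimits'_bw_b+2(1-w_a)\le3d_a+\tfrac14u_a .\tag{8}$$
The last step uses $1-w_a\le u_a/16\le1/64$. Nothing has been assumed about the partner states $\psi_b$.

Minami's estimate [16] states that, for $x\neq y$ and $\operatorname{Im}z>0$, the $2\times2$ submatrix of $\operatorname{Im}(H-z)^{-1}$ on $\{x,y\}$ has mean determinant at most $\pi^2/D^2$. If $z$ lies a distance $|J|/2$ above the midpoint of $J$, then $1_J(H)\le|J|\operatorname{Im}(H-z)^{-1}$. The determinant is monotone on positive matrices, so for fixed $\Omega$ and $J$ the Cauchy–Binet formula yields
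$$\mathbb E\sum_{\substack{a\ne b\\E_a,E_b\in J}}d_{ab}=\sum_{\substack{x,y\in\Omega\\x\ne y}}\mathbb E\det\big[1_J(H)\big]_{\{x,y\}}\le\frac{\pi^2|J|^2|\Omega|^2}{D^2}.$$
Summing over cubes and intervals, the mean of $\sum_ad_a$ over the selected states is at most $CL^2r^4|I|/T$. Equations (7) and (8) now give
$$\langle\|\Pi Z\|^2\rangle_T\ge\tfrac34F(r,I)-CL^2r^4|I|/T .$$

Finally, $\|Z\|_{\rm op}\le1$ implies $\|\Pi Z\|^2\le2\|1_GZ\|^2+2\|\Pi1_B\|^2$. Each selected state has weight at most $u_a/16$ outside $\Lambda_r$, so
$$\mathbb E\|\Pi1_B\|^2\le\mathbb E\sum_{x\in B\cap\Lambda_r}1_I(H)_{xx}+\tfrac1{16}F(r,I).$$
Combining the last three inequalities proves Eq. (6). ∎

It remains to bound $\|1_GZ\|$ by $\sigma$. Equation (4) says that if $\sigma$ is small, then $Z$ almost commutes with the hopping and the potential separately. For a random potential this forces $Z$ itself to be small, as we now show in two ways.

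## III. Results

### A. Arbitrary disorder

**Theorem 1.** *For every $D>0$ there is a constant $C$ such that, for all $2\le r\le L$,*
$$F(r)\le e^{C\sqrt{\ln r}}\left(\langle\sigma^2\rangle_{r^4}+L^2\right).\tag{9}$$
*Moreover,*
$$\mathbb E\sup_{t\ge0}S(t)\le e^{C\sqrt{\ln L}}\left(\langle S\rangle_{L^4}+L^2\right).\tag{10}$$

*Proof.* Set
$$T=r^4,\qquad R=(1+T)^2,\qquad n=\left\lceil\sqrt{\ln[r(2R+1)^3]}\right\rceil,\qquad\delta=\frac{De^{-2n}}{242}.$$
Then $n\le C\sqrt{\ln r}$. We may assume $n\le L/4$. Otherwise $L$ is bounded, and Eq. (9) follows from $F\le L^3/4$.

*Distant pairs.* Let $X_j$ be a coordinate operator. We have
$$Y=\int_0^te^{iHs}\,i[H,P]\,e^{-iHs}ds,\qquad\|[X_j,e^{iHs}]\|_{\rm op}\le2s .$$
Thus $\|[X_j,Q]\|\le(2t^2+t)\|[H,P]\|\le CRL$ for $t\le T$. The entries $Z_{xy}$ with $|x-y|_\infty>R$ therefore contribute at most $CL^2$ to $\|Z\|^2$.

*Nearby pairs.* Extend $Z$ by zero outside $\Lambda\times\Lambda$. Call a pair $(x,y)\in\Lambda\times\Lambda$ resonant if $x\ne y$ and $|V_x-V_y|<\delta$. Since $Z_{xx}=0$, every other pair satisfies $|Z_{xy}|\le|[V,Z]_{xy}|/\delta$.

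Given a starting pair $(x,y)$, fix $s=e_1$ if $x_1\le L/2$ and $s=-e_1$ otherwise. With $e$ running over the six unit vectors, the definition of $[K,Z]$ gives
$$Z_{xy}=-[K,Z]_{x+s,y}-\sum_{e\ne-s}Z_{x+s+e,y}+\sum_eZ_{x+s,y+e},\tag{11}$$
provided $x+s\in\Lambda$. Call the eleven pairs on the right the successors of $(x,y)$. Each of them advances $x$ by one or two steps along $s$. Since $n\le L/4$, Eq. (11) can be iterated $n$ times with the same $s$.

Let $f_{xy}=|[K,Z]_{x+s,y}|+|[V,Z]_{xy}|/\delta$, and let $\mathcal S$ be the sum of the eleven shifts, so that $\|\mathcal S\|_{\rm op}\le11$. Then $|Z|\le f$ on nonresonant pairs and $|Z|\le f+\mathcal S|Z|$ on resonant pairs. If no chain of $n$ successive resonant pairs starts at $(x,y)$, iteration gives
$$|Z_{xy}|\le\sum_{j=0}^{n-1}(\mathcal S^jf)_{xy}.$$

Let $B$ be the set of sites $x$ for which such a chain starts at $(x,y)$ for some $y$ with $|x-y|_\infty\le R$. Adding the distant pairs and using Eq. (4), we obtain
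$$\|1_GZ\|^2\le C\,121^n\delta^{-2}(\sigma^2+L^2)\le e^{C\sqrt{\ln r}}(\sigma^2+L^2).$$

*Probability of a chain.* Regard the $n$ pairs of a fixed chain as edges of a graph on the sites. The first entries of the pairs are distinct, so the graph has at least $n$ vertices, none of them isolated. It therefore contains a forest with at least $n/2$ edges. Integrating out the potentials leaf by leaf shows that all pairs are resonant with probability at most $(2\delta/D)^{n/2}$. Hence
$$\operatorname{Prob}(x\in B)\le(2R+1)^3\,11^n(2\delta/D)^{n/2}=(2R+1)^3e^{-n^2}\le1/r .$$

Apply the Lemma with $I=[-6-D/2,6+D/2]$, which contains the spectrum. The last two terms of Eq. (6) are at most $CL^2$, and Eq. (9) follows.

For Eq. (10), insert $g(u)\le u(1+\ln L)+1/L$ into Eq. (3). This gives $\mathbb E\sup_tS\le4(1+\ln L)F(L)+L^2$. Now use Eq. (9) with $r=L$, and Eq. (2). ∎

Theorem 1 has two consequences that need no scaling assumptions.

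First, suppose that $\mathbb ES\le CL^2\ln(2+t)$ up to the time $L^4$. Then the entropy never exceeds $L^{2+o(1)}$ on average. The MBL scenario, in which logarithmic growth eventually produces a volume law, therefore cannot occur in the Anderson model at any disorder.

This also affects Ref. [7] directly. Its collapse $S_{\rm sat}/(\xi L^2)\propto f(L/\xi)$, with $\xi\sim(D-D_c)^{-\nu}$, has a finite nonzero limit at $D_c$ only if $f(x)\propto x$ for small $x$. That means $S_{\rm sat}\propto L^3$. This collapse and a logarithmic law valid up to saturation cannot both hold asymptotically.

Second, suppose that $\lim_{L\to\infty}\mathbb ES/L^2$ grows logarithmically. Then Eq. (9) requires $\limsup_LF(r)/L^2\le r^{o(1)}$. Any power-law divergence of this static quantity therefore excludes logarithmic growth in the thermodynamic limit as well.

### B. Criticality

We now state what we take from scaling theory. Let $D_c$ be the largest disorder strength on the phase boundary. We allow it to be attained at finitely many energies $E^*_j$, near which the boundary behaves as $D_c-D_c(E)\propto|E-E_j^*|^k$. A nondegenerate smooth maximum has $k=2$. For $D\ge D_c$ the localization length is then, up to constant factors,
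$$\xi(E)=\Big(D-D_c+\min_j|E-E^*_j|^k\Big)^{-\nu}.$$
We define
$$\xi_D=(D-D_c)^{-\nu},\qquad\kappa=k\nu,\qquad\gamma=1-\frac1\kappa,\qquad\beta=\frac\gamma3,\tag{12}$$
with $\xi_D=\infty$ at $D_c$, and assume $\kappa>1$. Since $\nu\approx1.571$ [18], this would hold even for a cusp, $k=1$.

Our two static assumptions are taken to hold uniformly for $D$ in an interval $[D_c,D_1]$. Statements about the critical point need them only at $D_c$.

**(A1)** For every interval $I$,
$$\mathbb E\sum_{E_a\in I}h(p_a)\le CL^2\int_I\min\{\xi(E),L\}\,dE .$$

**(A2)** There are $b,\theta,r_0>0$ such that, for $r_0\le r\le\min\{L,\xi_D\}$ and $I_r=\{E:|E-E_1^*|\le br^{-1/\kappa}\}$,
$$F(r,I_r)\ge\theta L^2r|I_r| .$$

Both express that $\xi(E)$ is the only large length of an eigenstate. Assumption (A1) says that only states within about $\xi(E)$ of the surface are shared. For (A2), take $b$ large. A fixed part of $I_r$ then has $\xi(E)$ equal to a small fixed fraction of $r$. Of order $L^2r|I_r|$ such states lie within $\xi(E)$ of the surface, and (A2) says that a finite fraction of them straddle it. For $r=L$ this reflects the scale invariance of critical box probabilities, which has been tested numerically [22]. Neither assumption refers to time.

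**Theorem 2.** *Assume (A1) and (A2). There are $c,C,\ell_0>0$ such that, whenever $\ell=\min\{T^{1/3},L,\xi_D\}\ge\ell_0$,*
$$\langle S\rangle_T\ge\langle S^{(2)}\rangle_T\ge2\langle\sigma^2\rangle_T\ge cL^2\ell^{\gamma},\tag{13}$$
$$\mathbb E\sup_{t\ge0}S(t)\le CL^2\min\{L,\xi_D\}^{\gamma}.\tag{14}$$

*Proof.* Equation (14) follows from Eq. (3), (A1), and $\int\min\{M,|E|^{-\kappa}\}\,dE=CM^\gamma$.

For Eq. (13) we must avoid the subpolynomial loss in Theorem 1. Let $q(E)=\prod_j(E-E_j^*)^{n_0}$ with an integer $n_0\ge\kappa/2$, and let $m$ be its degree. Then $q^2\xi$ is bounded on the spectrum. Since $\|Z\psi_a\|^2\le4u_a$, assumption (A1) gives, at all times,
$$\mathbb E\|q(H)Z\|^2\le4\,\mathbb E\sum_aq(E_a)^2u_a\le CL^2 .\tag{15}$$

Take $\ell_0\ge2m$, and let $\delta>0$ be a constant to be fixed below. Let $B$ be the set of sites $x$ for which some $x'\ne x$ with $|x-x'|_1\le2m$ has $|V_x-V_{x'}|<2\delta$.

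*Sites outside $B$.* Fix $y$. Let $\varphi$ be the column $y$ of $Z$, and let $M=\{x:|V_x-V_y|<\delta\}$. Then
$$\|(1-1_M)\varphi\|\le\|(V-V_y)\varphi\|/\delta .$$
For $x\in G\cap M$ choose $x^*=x\pm me_1$ inside $\Lambda$. By the definition of $G$, the site $x$ is the only point of $M$ within distance $m$ of $x^*$. In particular, $x\mapsto x^*$ is injective.

The polynomial $q$ is monic, and exactly one path of length $m$ joins $x$ to $x^*$. Hence $(q(H)1_M\varphi)(x^*)=\pm\varphi(x)$. It follows that $\|1_{G\cap M}\varphi\|\le\|q(H)1_M\varphi\|$, and so
$$\|1_G\varphi\|\le\|q(H)\varphi\|+\big(1+\|q(H)\|_{\rm op}\big)\|(V-V_y)\varphi\|/\delta .$$
The vector $(V-V_y)\varphi$ is the column $y$ of $[V,Z]$. Squaring, summing over $y$, and using Eqs. (4) and (15), we find
$$\mathbb E\|1_GZ\|^2\le C_\delta\,(\mathbb E\sigma^2+L^2).\tag{16}$$

*Sites in $B$.* We use spectral averaging [23]. For $x\ne x'$ write $V_x=v+w$ and $V_{x'}=v$, and keep $w$ and all other potentials fixed. Changing $v$ is a monotone perturbation of rank two. The Hellmann–Feynman theorem and interlacing give
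$$\int dv\,\big[1_I(H)_{xx}+1_I(H)_{x'x'}\big]=\sum_a\int dv\,1_I(E_a)\frac{dE_a}{dv}\le2|I| .$$
Integrate over $|w|<2\delta$, where the joint density is at most $D^{-2}$, and sum over $x'$ and $x$. This gives
$$\mathbb E\sum_{x\in B\cap\Lambda_r}1_I(H)_{xx}\le C\delta L^2r|I|,\tag{17}$$
with $C$ independent of $\delta$.

*Conclusion.* Apply the Lemma with $r=\lfloor c_0\ell\rfloor$, $c_0\le1$, and $I=I_r$. For large $\ell_0$ we have $r\ge r_0$ and $|I_r|\ge1/T$. Together with (A2), (16) and (17), Eq. (6) becomes
$$\left(\tfrac58\theta-C\delta-Cc_0^3\right)L^2r|I_r|\le2C_\delta\left(\langle\sigma^2\rangle_T+L^2\right).$$
Fix $\delta$ and $c_0$ so that the bracket on the left is at least $\theta/4$. Since $r|I_r|=2br^\gamma$, the term $L^2$ on the right can be absorbed once $\ell_0$ is large enough. Equation (2) supplies the remaining inequalities in (13). ∎

At $D=D_c$, for large $T$ and $L$, Theorem 2 reads
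$$\langle S\rangle_T\ge cL^2T^\beta\quad(T\le L^3),\qquad\langle S\rangle_T\asymp L^{3-1/\kappa}\quad(T\ge L^3),\tag{18}$$
where $\asymp$ means equality up to constant factors. The first bound is uniform in $L\ge T^{1/3}$, so it also holds in the thermodynamic limit. **Under static scaling, the critical entropy therefore cannot grow logarithmically.** For $k=2$,
$$\beta=\frac{2\nu-1}{6\nu}\approx0.227,\qquad3-\frac1\kappa\approx2.682 .$$
A flatter maximum of the phase boundary moves $\beta$ towards $1/3$.

The number entropy needs one more step, because it is a logarithm of $\sigma^2$ that is averaged over the disorder.

**Corollary 1.** *Assume (A1) and (A2) at $D_c$. For large $T$ and $L\ge T^2$,*
$$\max_{t\le T}\mathbb ES_N(t)\ge\ln L+\frac\beta2\ln T-C .\tag{19}$$

*Proof.* Let $W=Q-\Gamma Q\Gamma$, so that $\|W\|^2=8\sigma^2$. Differentiating Eq. (1) with Duhamel's formula gives
$$\frac{\partial\sigma^2}{\partial V_x}=\frac i2\int_0^t\big(e^{-iHs}[Q,W]e^{iHs}\big)_{xx}\,ds .$$
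Since $Q$ is a projector, $\|[Q,W]\|\le\|W\|$, and thus $\sum_x|\partial\sigma^2/\partial V_x|^2\le2t^2\sigma^2$. The Poincaré inequality for the uniform distribution then yields
$$\operatorname{Var}(\sigma^2)\le2(Dt/\pi)^2\,\mathbb E\sigma^2 .$$
By Eq. (13) there is a time $t\le T$ with $\mathbb E\sigma^2\ge cL^2T^\beta$. At this time, Chebyshev's inequality shows that $\sigma^2\ge\frac12\mathbb E\sigma^2$ except with probability $CT^2/L^2\le C/L$. Equation (19) follows from Eq. (2) and $S_N\ge0$. ∎

Upper bounds before saturation do require information on the dynamics. For a particle that starts in a state $\varphi$ on one side of the surface, $\|Y\varphi\|^2$ is the probability of finding it on the other side. The critical spreading law $t^{1/3}$ [11,12] thus takes the following form.

**(A3)** At $D_c$, for $2\le t\le L^3$ and $\mathcal W_t=\{E:\min_j|E-E^*_j|\le t^{-1/(3\kappa)}\}$,
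$$\mathbb E\|Y1_{\mathcal W_t}(H)\|^2\le CL^2t^{1/3}|\mathcal W_t| .$$

**Corollary 2.** *Assume (A1) and (A3). At $D_c$, for $2\le t\le L^3$,*
$$\mathbb ES^{(2)}\le CL^2t^\beta,\qquad\mathbb ES\le CL^2t^\beta\ln t,\qquad\mathbb ES_N\le\ln L+\frac\beta2\ln t+C .\tag{20}$$

*Proof.* Use (A3) inside $\mathcal W_t$. Outside it, use $\|Y\psi_a\|^2\le4u_a$ and (A1). Together these give $\mathbb E\|Y\|^2\le CL^2t^\beta$. By Eq. (1), $\sigma^2=\frac18\|[\Gamma,Y]\|^2\le\frac12\|Y\|^2$. The first and third bounds now follow from Eq. (2) and Jensen's inequality.

For the second bound, note that $g(y^2)\le(1+2\ln t)y^2+2y/t$ for $0\le y\le1$. Also $\operatorname{tr}|Y|\le t\operatorname{tr}|[H,P]|\le2t|\partial A|$. Equation (3) then gives $S\le(1+2\ln t)\|Y\|^2+4|\partial A|$. ∎

Under all three assumptions, $\langle S^{(2)}\rangle_T\asymp L^2T^\beta$ before saturation. The von Neumann entropy has the same exponent, and the coefficient $\beta/2$ in Eq. (19) is exact.

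### C. Strong disorder

For $D$ slightly above $D_c$, with $L\ge\xi_D$ and $T\ge\xi_D^3$, the two bounds of Theorem 2 match:
$$\frac{\langle S\rangle_T}{L^2}\asymp\xi_D^\gamma=(D-D_c)^{-(\nu-1/k)} .\tag{21}$$
For $k=2$ the exponent is $\nu-\frac12\approx1.07$. It is smaller than $\nu$ because only an energy window of width $(D-D_c)^{1/2}$ has a localization length of order $\xi_D$.

More generally, the saturation value obeys
$$S_{\rm sat}/L^2\asymp\min\{L,\xi_D\}^\gamma .$$
A finite-size collapse should therefore plot $S_{\rm sat}/(L^2\xi_D^\gamma)$ against $L/\xi_D$. These statements use only (A1) and (A2).

## IV. Conclusions

We have shown that the entanglement generated from a charge density wave in the Anderson model is controlled by the eigenstates that straddle the surface of the subsystem. At every disorder strength, the entropy is within a subpolynomial factor of its largest value after a polynomial time. Logarithmic growth thus cannot build up a volume law, and the proposed analogy with MBL fails in this respect. This says nothing about the stability of MBL itself.

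Given the static scaling of the eigenstates, the laws $S\sim\ln t$ and $S_N\sim\ln\ln t$ of Ref. [7] do not hold asymptotically. They are replaced by a power law for $S$ and a single logarithm for $S_N$. The heuristic argument for $\ln t$ in that work starts from the $\ln L$ scaling of Ref. [21], which concerns single-site entropies of one eigenstate. The quench is instead governed by the entropies across the whole surface, summed over all eigenstates.

A power as small as $0.227$ is difficult to tell from a logarithm in small systems, where the growth is cut off at $L^\gamma\approx8$ for $L=22$. This may explain the numerical observations, although we have not reanalyzed the data.

Three limitations should be kept in mind. The scaling assumptions (A1)–(A3) have not been proved for the Anderson model, so the critical exponents are conditional on them, whereas Theorem 1 is not. Our lower bounds concern averages or maxima over time. Finally, the constants have not been optimized, so the bounds give asymptotic laws rather than fits for small lattices.
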